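\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qu}{\breve{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dlog}{dlog}

\title[Arboreal images of a cubic PCF polynomial]{The arboreal Galois images of a cubic postcritically finite polynomial}
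\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the arboreal Galois group of $f(z)=-2z^3+3z^2$ at every rational basepoint $x$ for which $f(z)-x$ is irreducible. Its index in the generic group is $36$ for $x=-3,4$ and $144$ for $x=-1/8,9/8$. For every other such $x$ the index is $1$ or $2$, and it can be read off from the first level of the tree. Over an arbitrary number field, we give an explicit level that decides whether the image is maximal, and we find the optimal level that decides whether all iterates are irreducible. We also compute the image at the remaining rational basepoints, outside finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let
\[
f(z)=-2z^3+3z^2,
\]
and choose a basepoint $x\in K\smallsetminus\{0,1\}$. The critical points $0,1,\infty$ are fixed, so $f$ is postcritically finite (PCF), and the iterated preimages of $x$ form a regular ternary rooted tree $T_\infty$. Write
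\[
K_n=K\big(f^{-n}(x)\big),\qquad G_n=\Gal(K_n/K),\qquad G_\infty=\varprojlim G_n\subset\Aut(T_\infty).
\]
The study of such \emph{arboreal Galois groups} goes back to Odoni \cite{Odoni}; see \cite{Jones} for a survey.

Benedetto, Faber, Hutz, Juul, and Yasufuku \cite{BFHJY} constructed a group $E_\infty=\varprojlim E_n$ that always contains $G_\infty$ and that equals it when the basepoint is generic. For a number field $K$, they proved that $G_\infty=E_\infty$ if there are primes $\pp\mid2$ and $\qq\mid3$ with
\begin{equation}\label{dagger}\tag{$\dagger$}
v_\qq(x)=1,\qquad\text{and}\qquad v_\pp(x)=\pm1\ \text{ or }\ v_\pp(1-x)=1.
\end{equation}
Bouw, Ejder, and Karemaker \cite{BEK} obtained analogous results for normalized Belyi maps, and Peng \cite{Peng} did so for $1-f$. These theorems all give sufficient conditions, which prescribe valuations of the basepoint. (Geometric groups of more general PCF cubics are studied in \cite{HLW}.)

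Necessary and sufficient conditions are known for PCF maps whose geometric group is pro-$p$. For these, Benedetto, Ghioca, Juul, and Tucker \cite{BGJT} used the Frattini subgroup to show that a single finite level decides whether the image is maximal. Explicit criteria for particular quadratic maps appear in \cite{ABCCF,EGKNU}. That argument is unavailable for $f$, because for every $n$ the group $E_\infty$ has a proper closed subgroup that maps onto $E_n$. We show that over $\QQ$ such subgroups are nevertheless ruled out by arithmetic, once $n\ge2$.

\begin{theorem}\label{Thm:main}
Let $K=\QQ$, and let $x\in\QQ$ be such that $f(z)-x$ has no rational root. Then $f^n(z)-x$ is irreducible for all $n\ge1$, and
\[
[E_\infty:G_\infty]=
\begin{cases}
36&\text{if $x=-3$ or $x=4$,}\\
144&\text{if $x=-1/8$ or $x=9/8$,}\\
2&\text{if $3x(1-x)$ is a square,}\\
1&\text{otherwise.}
\end{cases}
\]
For any $x\in\QQ\smallsetminus\{0,1\}$, the following are equivalent:
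\begin{enumerate}
\item $G_\infty=E_\infty$;
\item $G_2=E_2$;
\item the cubic $f(z)-x$ has Galois group $\fS_3$, and $x\notin\{-3,4,-1/8,9/8\}$.
\end{enumerate}
\end{theorem}

Thus the image is maximal outside an explicit thin set, whereas \eqref{dagger} holds for one twelfth of the rational numbers, ordered by height. Over other number fields we also obtain a criterion that applies to every basepoint.

\begin{theorem}\label{Thm:K}
Let $K$ be a number field and $x\in K\smallsetminus\{0,1\}$. Choose any primes $\pp\mid2$ and $\qq\mid3$ of $K$, with absolute ramification indices $e_\pp$ and $e_\qq$. Define $r$ and $s$ by $2^r\,\|\,e_\pp$ and $3^s\,\|\,e_\qq$, and let $k\ge0$ be the least integer with $v_\pp(x)/e_\pp\ge-(3^{k+1}+1)/2$.
\begin{enumerate}
\item If $f^{s+1}(z)-x$ is irreducible over $K$, then so is $f^n(z)-x$ for all $n$. For no value of $s$ can $s+1$ be replaced by $s$.
\item Let $m=\max\{s+1,\ k+5r+2\}$. If $3\nmid[E_m:G_m]$, then $G_\infty$ is the full preimage of $G_m$ in $E_\infty$. In particular,
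\[
G_\infty=E_\infty\quad\text{if and only if}\quad G_m=E_m.
\]
\item The first entry in the definition of $m$ may be replaced by $1$ if $v_\qq(x)=1$. The second may be replaced by $1$ if $v_\pp(x)=\pm1$, if $v_\pp(1-x)=1$, or if some real embedding of $K$ sends $x$ into $(0,1)$.
\end{enumerate}
\end{theorem}

Under \eqref{dagger} we may take $m=1$, and we recover the theorem of \cite{BFHJY}. Part (1) should be compared with work of Jones and Levy \cite{JL}, who use congruences such as $f(z)\equiv z^3\pmod 3$ to bound the number of irreducible factors of the iterates. Their bound depends on the basepoint, while the level $s+1$ does not.

Finally, we treat rational basepoints that have rational preimages.

\begin{theorem}\label{Thm:red}
There is a finite set $\Sigma\subset\QQ$ with the following property. Let $K=\QQ$, and let $x\in\QQ$ lie outside $\bigcup_{n\ge0}f^n(\Sigma)$. Then there is a largest $h\ge0$ such that $x=f^h(y)$ for some $y\in\QQ$. For any such $y$,
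\[
[E_\infty:G_\infty]=
\begin{cases}
2\cdot3^h&\text{if $3y(1-y)$ is a square,}\\
2\cdot3^h&\text{if $h\ge1$ and $3f(y)(1-f(y))$ is a square,}\\
3^h&\text{otherwise.}
\end{cases}
\]
In the last case, $G_\infty$ is the full stabilizer of $y$ in $E_\infty$.
\end{theorem}

\begin{remark}
Two things are not achieved here. We do not remove the dependence of $m$ on $v_\pp(x)$ when $K\ne\QQ$. We also do not list the elements of $\Sigma$. That set is defined by explicit conditions, which can be tested for any given number, but its finiteness rests on Faltings' theorem.
\end{remark}

The paper is organized as follows. Section~\ref{Sec:trees} reduces the computation of $G_\infty$ to two conditions at each vertex: a cubic must be irreducible, and a certain quantity must be a nonsquare. In Section~\ref{Sec:local} we find vertices satisfying the first condition $3$-adically and the second $2$-adically. This gives Theorem~\ref{Thm:K} in Section~\ref{Sec:K}. The $2$-adic argument breaks down when $x$ is close to $\infty$. In Section~\ref{Sec:squares} we overcome this over $\QQ$ with an elliptic curve of rank zero, in the spirit of Mazur's formal immersion method \cite{Mazur}. Theorems~\ref{Thm:main} and~\ref{Thm:red} are proved in Sections~\ref{Sec:main} and~\ref{Sec:red}.

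\section{Tree automorphisms and discriminants}\label{Sec:trees}

Set
\[
D(z)=3z(1-z)\qquad\text{and}\qquad\delta(z)=z(1-z)(3-2z)(1+2z).
\]
The discriminant of $f(z)-y$ is $36D(y)$. We call its roots $w_1,w_2,w_3$ the \emph{children} of $y$. They satisfy
\begin{equation}\label{Eq:norms}
\prod_iw_i=-\frac y2,\quad\prod_i(1-w_i)=-\frac{1-y}2,\quad\prod_iD(w_i)=\frac94D(y),\quad D(y)=D(w_i)\delta(w_i).
\end{equation}
The involution $z\mapsto1-z$ commutes with $f$ and preserves $D$ and $\delta$, so we may always replace $x$ by $1-x$. In the coordinate $u=1-2z$, the map $f$ becomes
\[
g(u)=\frac{3u-u^3}2,\qquad\text{and}\qquad4\delta=(u^2-1)(u^2-4).
\]

Order the children of each vertex. An automorphism $\sigma$ of $T_\infty$ carries the children of $y$ to those of $\sigma y$ by an element of $\fS_3$, whose sign we denote by $\sgn_y(\sigma)$. The group $E_\infty$ of \cite{BFHJY} consists of all $\sigma$ such that
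\[
\sgn_y(\sigma)=\prod_{f(w)=y}\sgn_w(\sigma)\qquad\text{for every vertex }y,
\]
and $E_n$ is its restriction to the first $n$ levels. The ordering singles out the square root $\sqrt{D(y)}=\frac23\prod_{i<j}(w_i-w_j)$. By \eqref{Eq:norms}, we can choose the orderings, level by level, so that $\prod_i\sqrt{D(w_i)}=\frac32\sqrt{D(y)}$. Since $\sigma\sqrt{D(y)}=\sgn_y(\sigma)\sqrt{D(\sigma y)}$ for $\sigma\in G_\infty$, we then have $G_\infty\subset E_\infty$.

A \emph{cut} is a finite Galois-stable set $B$ of vertices that meets each infinite path from the root exactly once. The set $B'=f^{-1}(B)$ is then also a cut. Define
\[
L_B=K\big(y,\sqrt{D(y)}:y\in B\big),\qquad U_B=\{\sigma\in E_\infty:\sigma y=y\text{ and }\sgn_y(\sigma)=1\text{ for all }y\in B\}.
\]
The fixed field of $G_\infty\cap U_B$ is $L_B$. Replacing one vertex by its children multiplies the index of $U_B$ by $3\cdot4$, so
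\begin{equation}\label{Eq:indexU}
[E_\infty:U_B]=2\cdot12^{(|B|-1)/2}.
\end{equation}
The group $\Gal(K(B')/L_B)$ is a subgroup of $C_3^B$. We call $B$ \emph{independent} if it is all of $C_3^B$.

\begin{lemma}\label{Lem:cuts}
Let $B$ be a cut.
\begin{enumerate}
\item Suppose that $w\in B'$ does not lie in $L_B$, and that $\delta(w)$ is not a square in $K(w)$. Then $D(w)$ is not a square in $K(B')$.
\item Suppose that $B$ is independent, and that $\delta(w)$ is not a square in $K(w)$ for any $w\in B'$. Then $[L_{B'}:K(B')]=4^{|B|}$, and the elements $D(w)$, for $w\in B'$, have distinct nontrivial square classes in $K(B')$.
\item Suppose that the elements $D(y)$, for $y\in B$, have distinct nontrivial square classes in $K(B)$, and that $f(z)-y$ is irreducible over $K(y)$ for all $y\in B$. Then $B$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y=f(w)$, and suppose that $D(w)$ is a square in $K(B')$. Then so is $\delta(w)$. As $[K(B'):L_B]$ is odd, $\delta(w)$ is a square in $L_B(w)$. Now $[L_B(w):L_B]=3$, so restriction identifies $\Gal(L_B(w)/K(w))$ with $\Gal(L_B/K(y))$. Hence $\delta(w)\in c\,K(w)^{\times2}$ for some $c\in K(y)^\times$. By \eqref{Eq:norms}, the norm of $\delta(w)$ to $K(y)$ is $(2D(y)/3)^2$. So $c^3$, and therefore $c$, is a square in $K(y)$. This contradicts the hypothesis.

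(2) By \eqref{Eq:norms}, the square classes of the $D(w)$ span a quotient of the $C_3^B$-module
\[
\bigoplus_{y\in B}\FF_2^3/\langle(1,1,1)\rangle.
\]
The summands are irreducible and pairwise nonisomorphic, so the kernel of the quotient map is a sum of some of them. By (1), the kernel is zero.

(3) The subgroup $\Gal(K(B')/L_B)$ of $C_3^B$ is stable under conjugation by $\Gal(K(B')/K(B))$, which acts on the factors through distinct characters. It is therefore a product of some of the factors. Suppose that the factor at $y$ is missing. Then $f(z)-y$ splits over $L_B$, an extension of $K(B)$ of $2$-power degree, so it has a root in $K(B)$. It has only one, since $D(y)$ is not a square there. This root is fixed by $\Gal(K(B)/K(y))$, contrary to hypothesis.
\end{proof}

Call a vertex $w$ \emph{good} if $f(z)-w$ is irreducible over $K(w)$ and $\delta(w)$ is not a square in $K(w)$. This property is invariant under Galois conjugation.

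\begin{proposition}\label{Prop:propagate}
If $B$ is an independent cut and every vertex strictly above $B$ is good, then $U_B\subset G_\infty$, and
\[
[E_\infty:G_\infty]=\frac{2\cdot12^{(|B|-1)/2}}{[L_B:K]}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:cuts}(2), we have $[L_{B'}:L_B]=12^{|B|}=[U_B:U_{B'}]$. By Lemma~\ref{Lem:cuts}(3), the cut $B'$ is again independent. Iterating, we see that the closed subgroup $G_\infty\cap U_B$ is dense in $U_B$. The formula follows from \eqref{Eq:indexU}.
\end{proof}

\section{Local computations}\label{Sec:local}

Write $\Qu_\ell$ for the completion of the maximal unramified extension of $\QQ_\ell$. All of its finite extensions are totally ramified.

\subsection{The prime 3}
Normalize the valuation by $v(3)=1$, and let $W$ be the ring of integers of $\Qu_3$. We measure ramification by annihilators of differentials, as Fontaine \cite{Fontaine} does, using the logarithmic variant of \cite{Kato}. We begin by recalling what we need.

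Let $L/\Qu_3$ have degree $e$, and let $\pi$ be a uniformizer with Eisenstein polynomial $Q\in W[X]$. Put
\[
A_L=v\big(\pi Q'(\pi)\big),\qquad\omega_L=\big(\OO_L/\pi Q'(\pi)\big)\dlog\pi.
\]
The nonzero terms of $\pi Q'(\pi)$ have distinct valuations, so
\begin{equation}\label{Eq:Abound}
1\le A_L\le1+v(e).
\end{equation}
Any $\alpha\in L^\times$ equals $Z(\pi)$ for some $Z\in X^{\ZZ}\,W[[X]]^\times$, and $\dlog\alpha=(\pi Z'(\pi)/\alpha)\dlog\pi$ does not depend on the choice of $Z$. The map $\dlog$ is a homomorphism, and $\alpha\mapsto\alpha\dlog\alpha$ is a $W$-linear derivation of $\OO_L$. The \emph{order} of an element of $\omega_L$ is the valuation of its annihilator. We write $o(\alpha)$ for the order of $\dlog\alpha$.

Let $M/L$ be finite, and write $\pi_L=H(\pi_M)$ with $H\in X^{[M:L]}W[[X]]^\times$. The series $Q_L(H(X))$ is divisible by $Q_M(X)$, and a comparison of constant terms shows that the quotient is a unit. Differentiating gives $v(\pi_MH'(\pi_M)/\pi_L)=A_M-A_L$. Hence $\omega_L\otimes\OO_M\to\omega_M$ is injective, and $o(\alpha)$ is independent of the field and the uniformizer used to compute it. In particular, $o(3)=1$. Transitivity of the different gives
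\begin{equation}\label{Eq:different}
A_M-A_L=\sum_{\sigma\ne1}v(\sigma\pi_M/\pi_M-1),
\end{equation}
where $\sigma$ runs over the $L$-embeddings of $M$. This vanishes if $[M:L]\le2$.

For $y\ne1$ with $v(y)\le0$, put $c(y)=v(1-1/y)\ge0$.

\begin{lemma}\label{Lem:3basic}
Let $y\in L\smallsetminus\{1\}$ satisfy $v(y)\le0$, and let $w_1,w_2,w_3$ be its children.
\begin{enumerate}
\item We have $v(w_i)=v(y)/3$, and $\dlog y=\theta_i\dlog w_i$ with $v(\theta_i)=1+c(w_i)$.
\item If $c(y)\ge3$, then some $w_i$ lies in $L$ and has $c(w_i)=1$.
\item If $c(y)=3c<3$, then $c(w_i)=c$ for all $i$, and $v(1-w_j/w_i)=(1+c)/2$ for $i\ne j$. Moreover, $o(w_i)\ge(1-c)/2$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Newton polygon and the equation $y=w_i^3(3/w_i-2)$, with $\theta_i=6(1-w_i)/(3-2w_i)$. For (2), the children are the points $1-3\tau$ with $\tau^2-2\tau^3=(1-y)/27$. The reduction of this equation has a simple nonzero root, so Hensel's lemma applies.

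In (3), the Newton polygon of $f(z)-(1-y)$ gives $c(w_i)=c$. Evaluating $f'(w_1)$ in two ways yields
\begin{equation}\label{Eq:siblings}
(1-w_2/w_1)(1-w_3/w_1)=3(1-1/w_1).
\end{equation}
This identity and its two analogues give the second assertion. For integral $\alpha\ne0,1$ we have $(1-\alpha)\dlog(1-\alpha)=-\alpha\dlog\alpha$, and so $o(1-\alpha)\le o(\alpha)+v(1-\alpha)$. Applying this to the three factors in parentheses in \eqref{Eq:siblings}, we get $1=o(3)\le\max_io(w_i)+(1+c)/2$.
\end{proof}

\begin{lemma}\label{Lem:taylor}
Let $y$ be as in Lemma~\ref{Lem:3basic}, let $w$ be a child with $c=c(w)\le1$, and let $M=L(w)$. If $A_M-o(w)-(1+c)/2>i$ for an integer $i\ge0$, then
\[
A_M-A_L\le(1-c)\,3^{-i-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $[M:L]=3$, so that Lemma~\ref{Lem:3basic}(3) applies. Write $w=\sum a_j\pi_M^j$ with $a_j\in W$, where $j$ runs over the $[M:\Qu_3]$ consecutive integers starting at $v(w)/v(\pi_M)$. Put $t_j=a_j\pi_M^j/w$. The nonzero $t_j$ have distinct valuations modulo $\ZZ$. Since $\dlog w=(\sum jt_j)\dlog\pi_M$, it follows that
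\[
v(j)+v(t_j)\ge A_M-o(w)\qquad\text{for all }j.
\]
We also have $v(t_j)\ge c$ for $j\ne0$. This is clear if $c=0$, and otherwise it follows from $v(w-1)=c$.

Let $\sigma\ne1$ be an $L$-embedding of $M$, and let $\beta=\sigma\pi_M/\pi_M$. The sum $\sum t_j(\beta^j-1)=\sigma w/w-1$ has valuation $(1+c)/2$. So some $j\ne0$ satisfies
\[
v(t_j)+v(\beta^j-1)\le(1+c)/2.
\]
For this $j$ we get $v(j)\ge i+1$ and $v(\beta^j-1)\le(1-c)/2$. On the other hand, $v(\beta^j-1)\ge\min\{1,3^{v(j)}v(\beta-1)\}$. Thus $v(\beta-1)\le\frac12(1-c)3^{-i-1}$, and we conclude by \eqref{Eq:different}.
\end{proof}

\begin{proposition}\label{Prop:3}
Let $F/\Qu_3$ be finite with $3^s\,\|\,[F:\Qu_3]$, and let $x\in F\smallsetminus\{0,1\}$. For every $n\ge s+1$ there is some $y\in f^{-n}(x)$ such that $f(z)-y$ is irreducible over $F(y)$.
\end{proposition}

\begin{proof}
Replacing $x$ by $1-x$ if necessary, assume that $v(x)\le0$. We construct a path $x=y_0,y_1,y_2,\ldots$ in the tree, writing $c_j=c(y_j)$ and $A_j=A_{F(y_j)}$.

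\medskip\noindent\textbf{Step 1.} We choose the path up to a level $j_0\in\{1,2\}$ so that
\begin{equation}\label{Eq:start}
A_{j_0-1}=A_0,\qquad c_{j_0}\le1,\qquad o(y_{j_0})>0,\qquad o(y_{j_0})+\frac{1+c_{j_0}}2\ge j_0.
\end{equation}
If $c_0<3$, then Lemma~\ref{Lem:3basic}(3) does this with $j_0=1$.

Suppose that $c_0\ge3$. If $n=1$, then $s=0$. In this case the child $y\in F$ with $c(y)=1$ proves the proposition, because its children have $c=1/3\notin v(F^\times)$. So assume that $n\ge2$; we take $j_0=2$.

The children of $1-x$ have the form $3\tau_i$, with $\tau_i$ integral and $\sum\tau_i=1/2$. Therefore $\sum\tau_i\dlog(3\tau_i)=\frac12\dlog3$, and one of these children, say $b$, satisfies $o(b)\ge v(b)\ge1$. Let $b'$ be a child of $b$ of least valuation, namely $c=\min\{1,v(b)/3\}$. Put $\alpha=3/b'$. From $b=b'^3(\alpha-2)$ we obtain
\[
(\alpha-2)\dlog b=\alpha\dlog3+(2\alpha-6)\dlog b'.
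\]
The left side has order at least $3c$, while $\alpha\dlog3$ has order $c$. Since $v(2\alpha-6)=1-c$, we find that $o(b')\ge1+2c$, and hence $o(1-b')\ge1+c$. Take $y_1=1-b$ and $y_2=1-b'$. Then $[F(y_1):F]\le2$ by Lemma~\ref{Lem:3basic}(2), and
\begin{equation}\label{Eq:start2}
1/3\le c_2\le1,\qquad o(y_2)\ge1+c_2.
\end{equation}
This gives \eqref{Eq:start}.

\medskip\noindent\textbf{Step 2.} Continue the path arbitrarily. For $j>j_0$, Lemma~\ref{Lem:3basic} gives $c_j=c_{j-1}/3$ and $o(y_j)=o(y_{j-1})+1+c_j$. So there is a constant $\eta\ge0$ with
\[
o(y_j)+\frac{1+c_j}2=j+\eta\qquad\text{for all }j\ge j_0.
\]
Suppose that $f(z)-y_n$ has a root in $F(y_n)$. Then $o(y_n)\le A_n-1$ by Lemma~\ref{Lem:3basic}(1). If $c_n=1$, then $n=j_0=2$ and $c_1\ge3$, so $A_2=A_0\le s+1\le2$. This contradicts \eqref{Eq:start2}. Hence $\epsilon=1-c_n$ is positive.

We claim that
\[
A_{n-i}\ge n+\eta+\frac{\epsilon}{2\cdot3^i}\qquad\text{for }0\le i\le n-j_0+1.
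\]
For $i=0$, this is the inequality $A_n\ge o(y_n)+1$. Suppose that it holds for some $i\le n-j_0$, and put $j=n-i$. Then $A_j-o(y_j)-(1+c_j)/2>i$. Since $1-c_j\le\epsilon$, Lemma~\ref{Lem:taylor} gives $A_j-A_{j-1}\le\epsilon\,3^{-i-1}$, which is what we need for $i+1$.

The last case of the claim says that $A_0=A_{j_0-1}>n\ge s+1$, contrary to \eqref{Eq:Abound}.
\end{proof}

\begin{corollary}\label{Cor:stable}
Let $F$ be as above, let $K$ be a subfield of $F$, and let $x\in K$. If $f^{s+1}(z)-x$ is irreducible over $K$, then so is $f^n(z)-x$ for all $n$.
\end{corollary}

\begin{proof}
Suppose that $G_\infty$ is transitive on level $n\ge s+1$. The cubic $f(z)-y$ is irreducible over $K(y)$ for one vertex $y$ of that level, and hence for all of them. So $G_\infty$ is transitive on level $n+1$.
\end{proof}

\begin{corollary}\label{Cor:orbits}
Let $y\in\QQ_3$ satisfy $v(y)\le0$ and $c(y)=0$. Then at most one child of $y$ lies in $\QQ_3$. If $O$ is the set of the other children, then $f^{-n}(O)$ is a single Galois orbit over $\QQ_3$ for every $n\ge0$.
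\end{corollary}

\begin{proof}
Distinct children satisfy $v(1-w'/w)=1/2$, which proves the first assertion. If $|O|=3$, apply Corollary~\ref{Cor:stable}. Otherwise $O=\{w,\bar w\}$ is a conjugate pair, and by the same corollary it suffices to show that $w\ne f(b)$ for $b\in\QQ_3(w)$. If $w=f(b)$, then $(\bar b/b)^3\equiv\bar w/w\pmod3$. This gives $v(1-\bar b/b)=1/6$, which is impossible in a quadratic extension.
\end{proof}

\subsection{The prime 2}
Now normalize $v(2)=1$, and let $y$ lie in a finite extension $L$ of $\Qu_2$. The Newton polygon of $f(z)-y$ shows the following.
\begin{itemize}
\item If $v(y)\le-2$, then all children of $y$ have valuation $(v(y)-1)/3$.
\item If $v(y)>-2$, then one child has valuation $-1$ and lies in $L$, and the other two have valuation $v(y)/2$.
\end{itemize}
In the second case, let $w$ be a child of valuation $v(y)/2$. Then $D(y)$ is a square in $L(w)$, and $f(z)-w$ has a root there. By \eqref{Eq:norms},
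\begin{equation}\label{Eq:split}
\text{if $\delta(w)$ is a square in $L(w)$, then $f(z)-w$ splits over $L(w)$.}
\end{equation}

\begin{proposition}\label{Prop:2}
Let $F/\Qu_2$ be finite with $2^r\,\|\,[F:\Qu_2]$, and let $x\in F\smallsetminus\{0,1\}$. Let $k\ge0$ be least with $v(x)\ge-(3^{k+1}+1)/2$. In each of the following cases there is some $w\in f^{-n}(x)$ such that $\delta(w)$ is not a square in $F(w)$:
\begin{enumerate}
\item $n\ge k+5r+2$;
\item $n=2$, $F=\Qu_2$, and $v(x)\in\{-3,-4\}$;
\item $n\ge1$, and one of $x$, $1/x$, $1-x$ is a uniformizer of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As long as $v(y)\le-2$, passing to a child divides $v(y)+1/2$ by $3$, and some child has odd degree over $F(y)$. So there is a path $x=y_0,y_1,\ldots$ and an extension $L/F$ of odd degree such that $y_j\in L$ for all $j$, and $v(y_j)=-1$ for $j\ge k+1$. Put $u_j=1-2y_j$. For $j\ge k+1$, the element $u_j$ is integral, and $3-u_j^2\equiv(2y_j)^2\pmod2$ is a unit. Since $u_j(3-u_j^2)=2u_{j-1}$, we get
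\begin{equation}\label{Eq:uj}
v(u_j)=v(u_{j-1})+1\quad\text{and}\quad v(u_j)\ge j-k-1\qquad\text{for }j\ge k+1.
\end{equation}

If $r=0$, let $w$ be a child of $y_{n-1}$ of valuation $-1/2$. The field $L(w)$ has no element of valuation $-1/4$, so we are done by \eqref{Eq:split}.

If $r\ge1$, we compare with the tree above $1/2$. Choose a path $1/2=b_0,b_1,\ldots$ with $v(b_h)=-2^{-h}$. Since $b_{r+2}\notin L(b_1)$, statement \eqref{Eq:split} gives an index $1\le i\le r+1$ such that $\delta(b_i)$ is not a square in $L(b_i)$. By \eqref{Eq:uj}, we have $y_{n-i}=b_0(1+\epsilon_0)$ with $v(\epsilon_0)\ge5r+1-i\ge i+2$. For $h\ge1$,
\[
\frac{f(b_h(1+\epsilon))}{f(b_h)}=1+(2-\nu)\epsilon+(1-2\nu)\epsilon^2-\nu\epsilon^3,\qquad\text{where }\nu=\frac{2b_h}{3-2b_h},
\]
and $0<v(\nu)<1$. For $h=1,\ldots,i$ in turn, Hensel's lemma gives a child $b_h(1+\epsilon_h)\in L(b_h)$ of $b_{h-1}(1+\epsilon_{h-1})$ with $v(\epsilon_h)=v(\epsilon_{h-1})-v(\nu)$. The vertex $w=b_i(1+\epsilon_i)$ has level $n$, and $v(\epsilon_i)>2$. Comparing the four factors of $\delta$ one at a time, we find that $v(\delta(w)/\delta(b_i)-1)>2$. This ratio is therefore a square in $L(b_i)$, and so $\delta(w)$ is not.

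(2) Here $k=1$ and $v(u_1)\in\{-1/3,-2/3\}$. So $u=u_2$ satisfies $0<v(u)<1$ by \eqref{Eq:uj}. Up to squares, $\delta(y_2)$ equals
\[
\Big(1+\frac2{u-1}\Big)\Big(1+\frac4{u-2}\Big)=1+\beta,\qquad\text{with }v(\beta)=1.
\]
If this were $(1+\gamma)^2$, then $v(\gamma)=1/2$. But $[L:\Qu_2]$ is odd.

(3) We may assume that $x$ or $1/x$ is a uniformizer. Choose a path with $v(y_j)=v(x)/2^j$. Then $[F(y_n):F]\le2^n$, so $F(y_n)$ has no element of valuation $v(x)/2^{n+1}$. Apply \eqref{Eq:split}.
\end{proof}

\subsection{Odd primes dividing the basepoint}

\begin{lemma}\label{Lem:odd}
Let $\ell$ be an odd prime and $n\ge1$. Let $x\in\Qu_\ell^\times$, and suppose that $\kappa=v_\ell(3x)$ exceeds $2^{n+1}v_\ell(3)$. If $\delta(w)$ is a square in $\Qu_\ell(w)$ for all $w\in f^{-n}(x)$, then $2^{n+1}\mid\kappa$.
\end{lemma}

\begin{proof}
If $v_\ell(3y)>4v_\ell(3)$, then $y$ has one child in $\Qu_\ell(y)$, and the other two satisfy $v_\ell(3w)=v_\ell(3y)/2$. So there is a path $x=y_0,\ldots,y_n$ with
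\[
v_\ell(D(y_j))=\kappa/2^j\qquad\text{and}\qquad\Qu_\ell(y_{j+1})=\Qu_\ell\Big(y_j,\sqrt{D(y_j)}\Big).
\]
Units in these fields are squares, so the value group of $\Qu_\ell(y_n)$ is $\ZZ+\ZZ\kappa/2^n$. Both $D(y_{n-1})$ and $\delta(y_n)$ are squares in this field, and hence so is $D(y_n)$. Thus $\kappa/2^{n+1}\in\ZZ+\ZZ\kappa/2^n$, which means that an odd multiple of $\kappa$ is divisible by $2^{n+1}$.
\end{proof}

\section{The criterion over number fields}\label{Sec:K}

\begin{proof}[Proof of Theorem~\ref{Thm:K}]
The primes $\pp$ and $\qq$ embed $K$ in extensions of $\Qu_2$ and $\Qu_3$ of degrees $e_\pp$ and $e_\qq$. The first assertion of (1) is Corollary~\ref{Cor:stable}.

For (2), the group $G_m$ contains a Sylow $3$-subgroup of $E_m$. It is therefore transitive on level $m$, and it contains the normal $3$-subgroup $C_3^B$, where $B=f^{-(m-1)}(x)$. So $B$ is independent, and by (1), the group $G_\infty$ is transitive on every level. By Proposition~\ref{Prop:2}(1), every level $n\ge m$ contains a good vertex, and hence consists of good vertices. Proposition~\ref{Prop:propagate} shows that $G_\infty$ contains $U_B$, which contains the kernel of $E_\infty\to E_m$.

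For (3), note that if $v_\qq(x)=1$, then every $f^n(z)-x$ is Eisenstein at $\qq$, so (1) is not needed. Under either condition at $\pp$, we use Proposition~\ref{Prop:2}(3) instead of Proposition~\ref{Prop:2}(1). Finally, $f$ maps both $(0,1)$ and $(1,3/2)$ onto $(0,1)$. So if $0<x<1$ at a real place, then every level $n\ge1$ has a vertex in $(1,3/2)$, where $\delta$ is negative.

It remains to show that $s+1$ is optimal. This is clear for $s=0$, so let $s\ge1$ and $N=3^{s+1}$. As $y\to\infty$ in $\QQ_3$, the polynomial $f^{s+1}(yz)/f^{s+1}(y)-1$ tends to $z^N-1$. Hence $f^{s+1}(z)-x$ splits over $\QQ_3(\zeta_N)$ for all $x$ in a nonempty open subset of $\QQ_3$. Choose a negative rational $x$ in this subset with $v_5(x)=-1$. Then $G_\infty=E_\infty$ over $\QQ$ by Theorem~\ref{Thm:main}, whose proof does not use this paragraph.

Let $H\subset E_{s+1}$ be the stabilizer of the set of first children of the vertices of level $s$, and let $K$ be its fixed field. The stabilizer of a letter in $\fS_3$ contains elements of both signs, so $H$ maps onto $E_s$. Thus $f^s(z)-x$ is irreducible over $K$, while $f^{s+1}(z)-x$ is not. Every $e_\qq$ divides $2\cdot3^s$, and by the first assertion of (1), every $e_\qq$ is divisible by $3^s$.
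\end{proof}

\section{An elliptic curve of rank zero}\label{Sec:squares}

Let $\cC$ be the elliptic curve
\[
Y^2=X(X-1)(X-4).
\]
This is curve 48A1 of \cite{Cremona}, and $\cC(\QQ)=\cC[2]$. Its quadratic twists by $-1$ and $\pm3$ have conductors dividing $144$, and by the same tables they also have rank zero. Our goal in this section is the following statement.

\begin{proposition}\label{Prop:squares}
Let $x\in\QQ$ be such that $f(z)-x$ is irreducible, and let $w\in f^{-n}(x)$ with $n\ge1$. Then $\delta(w)$ is a square in $\QQ(w)$ if and only if $n=1$ and $x\in\{-3,4,-1/8,9/8\}$.
\end{proposition}

By Corollary~\ref{Cor:stable}, all points of $f^{-n}(x)$ are conjugate. We first dispose of two residue classes modulo $3$. The trace operator in the proof is modeled on that of Coleman \cite{Coleman}.

\begin{lemma}\label{Lem:immersion}
In the setting of Proposition~\ref{Prop:squares}, suppose that $v_3(x)\le0$ and $v_3(1-x)\le0$. Then $\delta(w)$ is not a square in $\QQ(w)$.
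\end{lemma}

\begin{proof}
Write $v=v_3$. The hypothesis says that $v(1-2x)\ne0$, and irreducibility gives $x\ne1/2$. We use the coordinate
\[
q=\frac1{1-2z}\quad\text{if }v(1-2x)<0,\qquad q=\frac{1-2z}2\quad\text{if }v(1-2x)>0.
\]
In this coordinate, $f$ becomes $\Gamma(q)=2q^3/(3q^2-1)$ or $\Gamma(q)=(3q-4q^3)/2$, respectively. In both cases $\Gamma$ is an odd series in $\ZZ_3[[q]]$ congruent to $q^3$ modulo $3$, and the whole tree lies in the punctured disk $0<v(q)<\infty$. Moreover, $(1-q^2)(1-4q^2)$ equals $\delta$ times a square.

\medskip\noindent\textbf{Step 1.} Suppose that $\delta(w)$ is a square in $\QQ(w)$. We obtain a Galois-equivariant family of points $P_w\in\cC(\QQ(w))$, for $w\in f^{-n}(x)$, with $X(P_w)=q(w)^{-2}$. Their sum lies in $\cC(\QQ)$, so it is torsion. Each $P_w$ lies in the formal group of $\cC$ at $3$, and its logarithm \cite[Ch.~IV]{Silverman} is $\epsilon_w\phi(q(w))$, where $\epsilon_w=\pm1$ and
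\[
\phi(q)=\int_0^q\frac{dt}{\sqrt{(1-t^2)(1-4t^2)}}.
\]
The square root here lies in $1+t^2\ZZ_3[[t^2]]$. Hence $\epsilon_w$ is constant on Galois orbits over $\QQ_3$. The logarithm is a homomorphism, so
\begin{equation}\label{Eq:logsum}
\sum_{w\in f^{-n}(x)}\epsilon_w\,\phi(q(w))=0.
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $\cM$ be the $\ZZ_3$-module of odd series $\Phi\in\QQ_3[[q]]$ with $\Phi'\in\ZZ_3[[q]]$. For $\Phi\in\cM$, the function
\[
(\cT\Phi)(t)=\sum_{\Gamma(q)=t}\Phi(q)
\]
is odd and analytic on the open unit disk. By Weierstrass preparation, $\Gamma(q)-t=UP$, where $U\in\ZZ_3[[q,t]]^\times$ and $P\in\ZZ_3[[t]][q]$ is a monic cubic. By Lagrange interpolation, the derivative $(\cT\Phi)'=\sum\Phi'(q)/\Gamma'(q)$ is the coefficient of $q^2$ in the remainder of $\Phi'/U$ modulo $P$. It therefore lies in $\ZZ_3[[t]]$, and so $\cT\cM\subset\cM$.

In our two cases, respectively, set
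\[
\phi_0=\frac12\log\frac{z-1}z=\int_0^q\frac{dt}{1-t^2},\qquad\phi_0=\frac14\log\frac{1-z}z=\int_0^q\frac{dt}{1-4t^2}.
\]
Then $\phi\in\phi_0+3\cM$, and $\cT\phi_0=\phi_0$ by \eqref{Eq:norms}. So for every $j\ge0$, the series $\cT^j\phi$ lies in $\cM$, and its linear coefficient is a unit. If $v(t)\ge1$, then $v(t^i/i)>v(t)$ for $i\ge3$. Consequently,
\begin{equation}\label{Eq:immersion}
v\big((\cT^j\phi)(t)\big)=v(t)\qquad\text{for all nonzero }t\in3\ZZ_3.
\end{equation}

\medskip\noindent\textbf{Step 3.} By Corollary~\ref{Cor:orbits}, the vertices of level at most $n$ that lie in $\QQ_3$ form a path $x=y_0,\ldots,y_h$. Put $S_j=f^{-(n-j)}(y_j)$. By the same corollary, the Galois orbits on $f^{-n}(x)$ over $\QQ_3$ are $S_h$ and the sets $S_j\smallsetminus S_{j+1}$ for $j<h$. So \eqref{Eq:logsum} takes the form
\[
\sum_{j=0}^ha_j\,(\cT^{n-j}\phi)(q(y_j))=0,\qquad a_0=\pm1,\quad a_1,\ldots,a_h\in\{0,\pm2\}.
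\]
Since $v(\Gamma(q))>v(q)$ on the punctured disk, the integers $v(q(y_j))$ are distinct. By \eqref{Eq:immersion}, the nonzero terms of this sum have distinct valuations, and the first term is nonzero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:squares}]
Suppose that $\delta(w)$ is a square in $\QQ(w)$.

\medskip\noindent\textbf{Case 1: $n\ge2$.} We show that Lemma~\ref{Lem:immersion} applies, which gives a contradiction. By Proposition~\ref{Prop:2}(1), we have $k\ge n-1$, so $-v_2(x)\ge(3^{n-1}+3)/2$. This is at least $n+3$ if $n\ge3$. For $n=2$, Proposition~\ref{Prop:2}(2) improves the bound to $-v_2(x)\ge5$. Thus $t=x/(x-1)$ satisfies
\[
t\equiv1\pmod{2^{n+3}}.
\]
Applying Lemma~\ref{Lem:odd} to $x$ and $1-x$, we see that $2^{n+1}\mid v_\ell(t)$ for every prime $\ell\ge5$. So $t=\pm3^j\gamma^{2^{n+1}}$, with $\gamma\in\QQ$ a unit at $2$ and $3$. It follows that $\pm3^j\equiv1\pmod{2^{n+3}}$. Reduction modulo $8$ shows that the sign is $+$. The order of $3$ modulo $2^{n+3}$ is $2^{n+1}$, so $2^{n+1}\mid j$.

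If $j\ne0$, then one of $3x$ and $3(1-x)$ has $3$-adic valuation $|j|+1$. This number is odd and exceeds $2^{n+1}$, contrary to Lemma~\ref{Lem:odd}. So $j=0$, which is the hypothesis of Lemma~\ref{Lem:immersion}.

\medskip\noindent\textbf{Case 2: $n=1$.} Put $a=1-2x$. The minimal polynomial of $1-2w$ is $u^3-3u+2a$. So $\delta(w)$ is a square if and only if there is an identity
\[
(Au^2+Bu+C)^2-(u^2-1)(u^2-4)=(u^3-3u+2a)(\alpha u+\beta)
\]
in $\QQ[u]$. Equivalently, $\alpha=A^2-1$, $\beta=2AB$, and
\begin{equation}\label{Eq:coeffs}
B^2+2AC+3A^2+2=0,\qquad2BC=2a\alpha-3\beta,\qquad C^2-4=2a\beta.
\end{equation}
We are free to negate $(A,B,C)$, and to negate $u$ and $a$ together.

If $\alpha=0$, take $A=1$. Then $B=0$ is inconsistent with \eqref{Eq:coeffs}, so $C=-3$, $B=\pm1$, and $a=\pm5/4$.

If $\alpha\ne0$, let $e=-\beta/\alpha$. Then $(e^2-1)(e^2-4)=(Ae^2+Be+C)^2$, so $e^2$ is the $X$-coordinate of a point of $\cC(\QQ)$. We may therefore assume that $e\in\{0,1,2\}$.
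\begin{itemize}
\item If $e=0$, we may take $C=2$. The first equation of \eqref{Eq:coeffs} reads $B^2+3A^2+4A+2=0$, which has no real solution.
\item If $e=1$, then $C=-A-B$, and that equation reads $(A-B)^2+2=0$.
\item If $e=2$, then $C=-4A-2B$ and $AB=1-A^2$, and that equation reads $B^2=A^2+2$. Hence $(A,B,C)=\pm(1/2,3/2,-5)$ and $a=7$.
\end{itemize}
The values that we found do satisfy \eqref{Eq:coeffs}. So $\delta(w)$ is a square exactly when $a\in\{\pm7,\pm5/4\}$, as claimed.
\end{proof}

\section{Main Theorem}\label{Sec:main}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
All iterates are irreducible by Corollary~\ref{Cor:stable}. By Proposition~\ref{Prop:squares}, every vertex of level at least $2$ is good. If $x\notin\{-3,4,-1/8,9/8\}$, then so is every vertex of level $1$. In that case we apply Proposition~\ref{Prop:propagate} to the independent cut $\{x\}$, and find that the index is $2/[\QQ(\sqrt{D(x)}):\QQ]$.

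By symmetry, it remains to treat $x=-3$ and $x=-1/8$. In both cases $f(z)-x$ is irreducible, by its Newton polygon at $3$ or at $2$. Also, $D(w)$ is a square in $K_1$ for all $w\in f^{-1}(x)$, so $K_2/K_1$ is a $3$-extension. Let $B=f^{-2}(x)$. We will show that $[K_2:\QQ]=18$, and that the elements $D(w)$, for $w\in B$, have distinct nontrivial square classes in $K_2$. Then $B$ is independent by Lemma~\ref{Lem:cuts}(3), and Proposition~\ref{Prop:propagate} gives
\begin{equation}\label{Eq:sporadic}
[E_\infty:G_\infty]=\frac{2\cdot12^4}{18\,[L_B:K_2]}=\frac{2304}{[L_B:K_2]}.
\end{equation}
Since $|E_2|=648$, this will also establish the equivalences in the theorem.

\medskip\noindent\textbf{Case 1: $x=-3$.} Here $D(x)=-36$, so $P=\Gal(K_2/\QQ(i))$ is a $3$-group. As $x(1-x)=-12$, the field $K_2$ is unramified outside $2$ and $3$. By class field theory, the maximal abelian pro-$3$ extension of $\QQ(i)$ unramified outside these primes has as its group a quotient of $1+3\ZZ_3[i]\cong\ZZ_3^2$. So if $P$ were not cyclic, then $K_2$ would contain every cyclic cubic extension of $\QQ(i)$ unramified outside $2$ and $3$. In particular, it would contain $\QQ(\cos(2\pi/9))$, in which $7$ is inert. However,
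\[
16\big(g(g(u))-7\big)\equiv u(u^2-3)(u^2+1)(u^2+u+4)(u^2-u+4)\pmod7,
\]
so the residue degree of $7$ in $K_2$ is at most $2$. Hence $P$ is cyclic. It acts faithfully and transitively on $B$, so it is generated by a $9$-cycle $\gamma$, and $[K_2:\QQ]=18$.

By \eqref{Eq:norms}, the square classes of the $D(w)$ span a quotient of $\FF_2[\gamma]/(1+\gamma^3+\gamma^6)$, which is the field $\FF_{64}$. This quotient is nonzero, by Lemma~\ref{Lem:cuts}(1) applied to the cut $f^{-1}(x)$. So $[L_B:K_2]=64$. The nine classes correspond to the ninth roots of unity in $\FF_{64}$, so they are distinct and nontrivial. By \eqref{Eq:sporadic}, the index is $36$.

\medskip\noindent\textbf{Case 2: $x=-1/8$.} Put $\alpha=\sqrt[3]2$, $\beta=\sqrt[3]3$, and $\xi=\beta/(1+\alpha)$. Then $\xi^3=\alpha-1$, which is a form of Ramanujan's identity for $\sqrt[3]{\sqrt[3]2-1}$. For $u=\xi+\xi^{-1}$ we find
\[
g(u)=-\tfrac12(\xi^3+\xi^{-3})=-(\alpha+\alpha^{-1}),\qquad g(g(u))=5/4=1-2x.
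\]
So $w=(1-u)/2$ lies in $B$. It has degree $9$, and hence $K_2=\QQ(\sqrt{-3},\alpha,\beta)$. This field has degree $18$, and $P=\Gal(K_2/\QQ(\sqrt{-3}))\cong C_3^2$ acts simply transitively on $B$.

We have $D(w)=-\frac34(u^2-1)$, where $u^2-1=\xi^{-2}(\xi^6-1)/(\xi^2-1)$ and $\xi^6-1=-3\alpha^2/(1+\alpha)^2$. So $D(w)$ has the same square class in $K_2$ as
\[
\theta=3(1+\alpha+\beta)(1+\alpha-\beta).
\]
The algebra $\FF_2[P]$ is $\FF_2\times\FF_4^4$, with one factor $\FF_4$ for each subgroup of order $3$. The components of the class of $\theta$ are detected by its norms under these four subgroups. The norm of $\theta$ from $\QQ(\alpha,\beta)$ to $\QQ(\alpha)$ is a square in $K_2$, by \eqref{Eq:norms}. Its norms to $\QQ(\beta/\alpha)$, $\QQ(\beta)$, and $\QQ(\alpha\beta)$ are
\[
(18\beta^2/\alpha^2)^2,\qquad243\,\beta(1+\beta),\qquad243\,\alpha\beta(2-\alpha\beta).
\]
The last two are not squares in their cubic fields, because they reduce to $3\in\FF_5$ under $\beta\mapsto2$ and $\alpha\beta\mapsto1$, respectively. Being positive, they are not $-3$ times squares either, so they remain nonsquares in $K_2$.

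Thus the class of $\theta$ has nonzero components in exactly two factors, both isomorphic to $\FF_4$. It follows that $[L_B:K_2]=16$. The stabilizer of this class lies in two distinct subgroups of order $3$, so it is trivial, and the nine conjugate classes are distinct. By \eqref{Eq:sporadic}, the index is $144$.
\end{proof}

\section{Basepoints with rational preimages}\label{Sec:red}

Let $\Sigma$ be the set of $y\in\QQ$ that satisfy at least one of the following conditions:
\begin{itemize}
\item[(i)] $y$ is periodic under $f$, or $y\in\{-3,4,-1/8,9/8\}$;
\item[(ii)] $\delta(y)$ is $\pm1$ or $\pm3$ times a square (possibly zero);
\item[(iii)] $D(f^2(y))$ is zero, or has even valuation at every prime $\ell\ge5$;
\item[(iv)] there is an irrational $y'$ with $f(y')=f(y)$ such that $f(z)-y'$ has a root in $\QQ(y')$.
\end{itemize}

\begin{lemma}
The set $\Sigma$ is finite.
\end{lemma}

\begin{proof}
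For (i), this is Northcott's theorem. Put $u=1-2y$. In case (ii), $u^2$ is the $X$-coordinate of a rational point on a twist of $\cC$ by $\pm1$ or $\pm3$, and these have rank zero. In case (iii), we get a rational point on one of the eight curves
\[
dY^2=16-(u^3-3u)^2,\qquad d\mid6.
\]
These have genus $2$, so Faltings' theorem \cite{Faltings} applies.

For (iv), consider the cover of the $y$-line, of degree $9$ and defined over $\QQ$, that parametrizes the choice of one child of each of the two siblings $y',y''$ of $y$. It is geometrically irreducible, because the geometric Galois group of $f^2$ is $E_2$ \cite[\S4]{BFHJY}. We compute its inertia at five points.
\begin{itemize}
\item At $y=\infty$, inertia acts as a $3$-cycle on both sets of children. This gives cycle type $3^3$.
\item At $y=0$ and $y=1$, it acts as a transposition on one set and trivially on the other. This gives type $2^31^3$.
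\item At $y=3/2$ and $y=-1/2$, it interchanges the two sets, and its square is a transposition on each. This gives type $4^21$.
\end{itemize}
By the Riemann--Hurwitz formula, the genus is at least $4$. A root as in (iv), together with its conjugate, gives a rational point of the cover, so Faltings' theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:red}]
No rational vertex of the tree lies in $\Sigma$. In particular, $x$ is not periodic, so $h$ exists by Northcott's theorem. The case $h=0$ is contained in Theorem~\ref{Thm:main}, so assume that $h\ge1$. Let $x=y_0,\ldots,y_h=y$ be the path to $y$, and let $O_j$ be the set of the two siblings of $y_j$. We will apply Proposition~\ref{Prop:propagate} to the cut
\[
B=\{y\}\cup O_1\cup\cdots\cup O_h.
\]

\medskip\noindent\textbf{Step 1: the degree of $L_B$.} Let $\Lambda_j$ be the field generated by the elements $b$ and $\sqrt{D(b)}$ for $b\in\{y\}\cup O_{j+1}\cup\cdots\cup O_h$. By \eqref{Eq:norms}, it contains $\sqrt{D(y_j)}$, and $[\Lambda_{j-1}:\Lambda_j]\le4$.

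Suppose that $1\le j\le h-1$. Since $y_{j+1}$ does not satisfy (iii), there is a prime $\ell_j\ge5$ at which
\[
D(y_{j-1})=3y_j^2(1-y_j)^2(3-2y_j)(1+2y_j)
\]
has odd valuation. Then $y_j\equiv3/2$ or $-1/2\pmod{\ell_j}$. So $y_j$ does not reduce to $0$, $1$, or $\infty$, and $\Lambda_j$ is unramified at $\ell_j$. For $b\in O_j$, on the other hand, the valuation of $D(b)$ is half that of $D(y_{j-1})$. Hence an inertia element at $\ell_j$ acts as a $4$-cycle on $\{\pm\sqrt{D(b)}:b\in O_j\}$, and $[\Lambda_{j-1}:\Lambda_j]=4$.

It remains to consider $\Lambda_{h-1}$. If $D(y_{h-1})$ is a square, then the three children of $y_{h-1}$ are rational. None satisfies (ii), so their values of $D$ are nonsquares. The product of these values is a square, so their classes are distinct, and $[\Lambda_{h-1}:\QQ]=4$.

If $D(y_{h-1})$ is not a square, then, since $y$ does not satisfy (ii), some Galois element fixes $\sqrt{D(y)}$ and negates $\sqrt{D(y_{h-1})}$. It interchanges the points of $O_h$ and negates $\prod_{b\in O_h}\sqrt{D(b)}$. So it acts as a $4$-cycle on $\{\pm\sqrt{D(b)}:b\in O_h\}$. Therefore $[\Lambda_{h-1}:\QQ]$ is $4$ if $D(y)$ is a square, and $8$ if not.

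Altogether, $[L_B:\QQ]=4^h$ in the first two cases of the theorem, and $[L_B:\QQ]=2\cdot4^h$ in the third.

\medskip\noindent\textbf{Step 2: $B$ is independent.} For each $b\in B$, the cubic $f(z)-b$ is irreducible over $\QQ(b)$. For rational $b$, which have level $h$, this follows from the maximality of $h$. For quadratic $b$, it holds because no $y_j$ satisfies (iv). The cubic remains irreducible over the $2$-extension $L_B$. So the submodule $\Gal(\QQ(B')/L_B)$ of $\FF_3^B$ projects onto every coordinate.

The group $\Gal(L_B/\QQ)$ acts on $\FF_3^B$ by the same signed permutations as on the elements $\sqrt{D(b)}$, and there is one summand for each Galois orbit in $B$. The summand of a quadratic orbit is irreducible, because the $4$-cycle of Step~1 acts on it with square $-1$. For $j<h$, inertia at $\ell_j$ distinguishes the summand of $O_j$ from all those at higher levels. The summands at level $h$ are distinguished by their dimensions or by their characters. So the summands are irreducible and pairwise nonisomorphic, and the submodule is all of $\FF_3^B$.

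\medskip\noindent\textbf{Step 3: every vertex $w$ strictly above $B$ is good.} Say that $w$ lies above $b\in B$. Corollary~\ref{Cor:stable} applies to $\QQ(b)$ with $s=0$, and it shows that all $f^n(z)-b$ are irreducible over $\QQ(b)$. If $b$ is rational, then $\delta(w)$ is a nonsquare by Proposition~\ref{Prop:squares}.

Suppose that $b\in O_j$ is quadratic and that $\delta(w)$ is a square in $\QQ(w)$. For $X=3w/(1-w)$ we have
\[
X(X+1)(X+9)=\frac{9\,\delta(w)}{(1-w)^4}.
\]
So $X$, and hence $D(w)$, has even valuation at every prime of $\QQ(w)$ not above $3$. The norm of $D(w)$ to $\QQ$ is then $\pm1$ or $\pm3$ times a square. By \eqref{Eq:norms}, this norm has the same square class as $D(y_{j-1})D(y_j)$, and hence as $\delta(y_j)$. So $y_j$ satisfies (ii), a contradiction.

Since $|B|=2h+1$, Proposition~\ref{Prop:propagate} gives $[E_\infty:G_\infty]=2\cdot12^h/[L_B:\QQ]$, which is the stated value. The stabilizer of $y$ contains $G_\infty$ and has index $3^h$, which proves the final assertion.
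\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCCF} F.~Ahmad, R.~L. Benedetto, J.~Cain, G.~Carroll, and L.~Fang, \emph{The arithmetic basilica: a quadratic PCF arboreal Galois group}, J. Number Theory \textbf{238} (2022), 842--868.

\bibitem{BFHJY} R.~L. Benedetto, X.~Faber, B.~Hutz, J.~Juul, and Y.~Yasufuku, \emph{A large arboreal Galois representation for a cubic postcritically finite polynomial}, Res. Number Theory \textbf{3} (2017); arXiv:1612.03358.

\bibitem{BGJT} R.~L. Benedetto, D.~Ghioca, J.~Juul, and T.~J. Tucker, \emph{Specializations of iterated Galois groups of PCF rational functions}, arXiv:2309.00840.

\bibitem{BEK} I.~I. Bouw, \"O.~Ejder, and V.~Karemaker, \emph{Dynamical Belyi maps and arboreal Galois groups}, Manuscripta Math. \textbf{165} (2021), 1--34.

\bibitem{Coleman} R.~F. Coleman, \emph{Division values in local fields}, Invent. Math. \textbf{53} (1979), 91--116.

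\bibitem{Cremona} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{EGKNU} \"O.~Ejder, Z.~Go{\l}aska, Y.~Kara, L.~Nienhaus, and \"O.~\"Ulkem, \emph{Arboreal Galois groups of a PCF map with strictly pre-periodic critical points}, arXiv:2605.22466.

\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Fontaine} J.-M. Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982), 379--409.

\bibitem{HLW} M.~Hlushchanka, O.~Lukina, and D.~Wardell, \emph{Profinite geometric iterated monodromy groups of postcritically finite polynomials in degree $3$}, arXiv:2507.05033.

\bibitem{Jones} R.~Jones, \emph{Galois representations from pre-image trees: an arboreal survey}, Publ. Math. Besan\c{c}on (2013), 107--136.

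\bibitem{JL} R.~Jones and A.~Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory \textbf{13} (2017), 2299--2318.

\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 191--224.

\bibitem{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{Odoni} R.~W.~K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. (3) \textbf{51} (1985), 385--414.

\bibitem{Peng} W.~Peng, \emph{A unique chief series in the arboreal Galois group of Belyi maps}, arXiv:2010.04846.

\bibitem{Silverman} J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\end{thebibliography}

\end{document}
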